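\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\CR}{\mathcal C_{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\an}{\mathsf a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
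\numberwithin{equation}{section}

\title{The eigenvalue density of the normal matrix model beyond the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleher and Kuijlaars regularized the normal matrix model with a polynomial potential by means of Hermitian forms. These forms need not be positive, and it was not known what becomes of the eigenvalue density once Laplacian growth has broken down. We count eigenvalues by signatures of localized moment matrices, in the manner of Hermite and Sylvester, and prove a Weyl law for every polynomial potential, every regularizing form and every time $t$. Each limiting density is an integer multiple of $1/(\pi t)$. It is piecewise constant, and it jumps by one unit across the real locus of an irreducible algebraic curve that also governs the zeros of the orthogonal polynomials.

For the supercritical cubic model the density is uniform on the shrinking domain of Kuijlaars and Tovbis, and the proportion of negative squares of the form is half the mass of the whiskers.
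\end{abstract}

\section{Introduction}

In the normal matrix model with potential $V$, the eigenvalues have a joint density proportional to
\[
\prod_{i<k}|z_i-z_k|^2\prod_{i=1}^n e^{-\frac1\hbar(|z_i|^2-2\Re V(z_i))},\qquad \hbar=\frac tn .
\]
For large $n$ they should spread with the constant density $1/(\pi t)$ over a droplet that moves by Laplacian growth \cite{WZ}. If $V$ is a polynomial of degree $\geq 3$, the joint density is not integrable. A cut-off makes the picture rigorous for small $t$ \cite{EF}, but it cannot follow the growth past the formation of cusps.

Bleher and Kuijlaars \cite{BK} replaced the divergent scalar product by a Hermitian form that obeys the same rule of integration by parts. Such forms exist for all $t$. Their orthogonal polynomials were analyzed before the critical time for cubic, monomial and cubic plus linear potentials \cite{BK,KL,BS}. Kuijlaars and Tovbis \cite{KT} went past the critical time $t_*$ for $V=z^3/3$. They found that the zeros grow whiskers, in line with the shocks predicted in \cite{LTW}. They also found that the real locus of the spectral curve bounds a domain $\Omega(t)$, which has area less than $\pi t$ and disappears at a second critical time $t_{**}$.

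These theorems describe zeros of polynomials. They leave open whether there is still a density of eigenvalues after $t_*$, whether $\Omega(t)$ has anything to do with it, and where the missing area goes. For a general potential even the existence of a limiting spectral curve does not follow from them.

We answer these questions. For an indefinite form the natural way to count points is by a signature. We show that this count has a limiting density for all polynomial potentials and at all times, and that the density is quantized and has an algebraic boundary. No assumption is made on genus, regularity or the choice of contours. In the cubic model the density is $1/(\pi t)$ on $\Omega(t)$ and zero outside, and the missing area is accounted for by negative squares of the form. The proof is algebraic. Riemann--Hilbert analysis enters only through \cite{KT}, to identify the curve in the cubic case.

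\section{Statement of results}

\subsection{Hermitian forms and signatures}

Throughout, $V$ is a polynomial of degree $d+1$ with $d\ge2$, and $\overline V$ has the conjugate coefficients. We write $\cP_n$ for the polynomials of degree $<n$.

\begin{definition}
A non-zero Hermitian form on $\C[z]$, linear in its first argument, is \textbf{admissible} for $(V,\hbar)$ if
\begin{equation}\label{structure}
\ip{zu}{v}=\ip{u}{\hbar v'+V'v}\qquad\text{for all } u,v\in\C[z].
\end{equation}
\end{definition}

By \cite[Theorem 2.1]{BK} and its proof, the admissible forms are parametrized by their moments $(\ip{z^a}{z^b})_{a,b<d}$, which may be any non-zero Hermitian $d\times d$ matrix.

For a real-valued polynomial $f=\sum f_{ab}z^a\bar z^b$ we put
\[
\ip uv_f=\sum f_{ab}\ip{z^au}{z^bv},\qquad
S_n(f)=\sig\big(\ip\cdot\cdot_f\text{ on }\cP_n\big).
\]
The signature $\sig$ is the number of positive minus the number of negative squares. Thus $S_n(1)$ is the signature of the $n\times n$ moment matrix.

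We regard $\frac12(S_n(1)+S_n(f))$ as the signed number of eigenvalues in $\{f>0\}$. Two classical facts support this. If the form comes from a positive weight, then $S_n(f)$ is the trace of the sign of the Toeplitz operator with symbol $f$, and Szeg\H o's limit theorem recovers the eigenvalue density from it. Suppose instead that $\ip uv=\sum_{i=1}^nc_iu(z_i)\bar v(w_i)$ with distinct $z_i$, and that the triples $(z_i,w_i,c_i)$ are permuted by $(z,w,c)\mapsto(\bar w,\bar z,\bar c)$. Then $S_n(f)$ is the sum of $\sgn(c_if(z_i))$ over the real points $w_i=\bar z_i$. This is the Hermite--Sylvester method, see \cite{PRS}.

\subsection{The Weyl law}

\begin{theorem}\label{thm1}
Let $\hbar_j\to0$, and for each $j$ choose any form that is admissible for $(V,\hbar_j)$. After passing to a subsequence, there are functions $\chi_t:\C\to\mathbb Z$, $t>0$, such that the following holds whenever $n_j\hbar_j\to t>0$.
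\begin{enumerate}
\item[\rm(a)] For every real polynomial $f$,
\begin{equation}\label{weyl}
\lim_{j\to\infty}\frac{S_{n_j}(f)}{n_j}=\frac1{\pi t}\iint_{\C}\sgn f(z)\,\chi_t(z)\,dA(z).
\end{equation}
\item[\rm(b)] With $\chi_0=0$ we have $\iint|\chi_t-\chi_s|\,dA\le\pi(t-s)$ for $0\le s<t$.
\item[\rm(c)] Let $P_j\ne0$ have degree $\le n_j$ and be orthogonal to $\cP_{n_j}$. Let $\mu$ be a vague limit point of the normalized zero counting measures of $P_j$. Then $\mu$ is a probability measure, and there is an irreducible polynomial $E(z,w)$ of degree $2d$, with $E(z,\bar z)$ real, such that
\begin{equation}\label{xi}
E(z,\xi(z))=0\ \text{ a.e.},\qquad \xi(z)=V'(z)+t\int\frac{d\mu(\zeta)}{z-\zeta}.
\end{equation}
The curve $\cC=\{E=0\}$ has exactly two branches at infinity,
\begin{equation}\label{branches}
\begin{aligned}
\infty_1:&\quad w=V'(z)+tz^{-1}+O(z^{-2}),\\
\infty_2:&\quad z=\overline V{}'(w)+tw^{-1}+O(w^{-2}).
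\end{aligned}
\end{equation}
\item[\rm(d)] The set $\CR=\{z\in\C\mid E(z,\bar z)=0\}$ is compact. The function $\chi_t$ is constant on each component of $\C\setminus\CR$ and vanishes on the unbounded one. It jumps by $+1$ or $-1$ across each non-singular arc of $\CR$.
\end{enumerate}
\end{theorem}

The proof is in section \ref{sec3}. Polynomials $P_j$ as in (c) always exist, by linear algebra. Taking $f=1$, we see that $\pi\hbar$ times the signature of the moment matrix tends to the signed area enclosed by the ovals of the spectral curve.

A subsequence is unavoidable, since the forms may vary arbitrarily with $j$. The theorem does not say which curve, or which signs of the jumps, a fixed choice of contours selects. If there is one oval, the only ambiguity is the overall sign of the form, which has no effect on the orthogonal polynomials. We call a form \emph{normalized} if it has been multiplied by $\pm1$ so that $S_n(1)\ge0$.

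\begin{corollary}\label{cor1}
Suppose that $n_j\hbar_j\to t>0$ and that the zero counting measures converge along the full sequence. Suppose that $\CR$ is the boundary of a Jordan domain $\Omega$, together with at most finitely many points. Then for the normalized forms \eqref{weyl} holds along the full sequence, with $\chi_t=1_\Omega$.
\end{corollary}
\begin{proof}
By (d), every subsequence has a further subsequence for which $\chi_t=\pm1_\Omega$. The normalization fixes the sign.
\end{proof}

\subsection{The cubic model}

Let $V=z^3/3$. The admissible form studied in \cite{BK,KT} is
\begin{equation}\label{cubicform}
\ip uv=\frac1{2\pi i}\sum_{l,m=0}^2\epsilon_{l,m}\int_{\Gamma_l}dz\int_{\overline\Gamma_m}dw\,u(z)\bar v(w)e^{-\frac1\hbar(zw-\frac13z^3-\frac13w^3)} .
\end{equation}
Here $\Gamma_l$ runs from $e^{(2l-1)\pi i/3}\infty$ to $e^{(2l+1)\pi i/3}\infty$, and $\epsilon_{l,m}\in\{0,\pm1\}$ is congruent to $l-m$ modulo $3$.

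We recall from \cite[Theorem 2.2]{KT} that for $\frac18=t_*<t<t_{**}$ the Boutroux condition selects a number $A(t)>0$ in the curve
\begin{equation}\label{KTcurve}
w^3-z^2w^2-(1+t)zw+z^3+A(t)=0 .
\end{equation}
The function $A$ is continuous, with $A(t_*)=\frac{27}{256}$ and $A(t_{**})=0$. The branch at $\infty_1$ is $z^2+t\int\frac{d\mu_1(\zeta)}{z-\zeta}$, where $\mu_1$ is a probability measure on a star with whiskers $\Sigma_1^w$. The real locus is a Jordan curve that bounds a domain $\Omega(t)$, and
\begin{equation}\label{KTarea}
t=\tfrac1\pi\area\Omega(t)+t\mu_1(\Sigma_1^w),\qquad \mu_1(\Sigma_1^w)>0 .
\end{equation}
As $t\to t_*$ the area tends to the critical value $\pi t_*$, and as $t\to t_{**}$ it tends to $0$.

\begin{theorem}\label{thm2}
Let $t\in(t_*,t_{**})$, and take the normalized form \eqref{cubicform} with $\hbar=t/n$. Then for every real polynomial $f$,
\[
\lim_{n\to\infty}\frac{S_n(f)}n=\frac1{\pi t}\iint_{\Omega(t)}\sgn f\,dA .
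\]
For $t=t_{**}$ the limit is $0$.
\end{theorem}

The proof is in section \ref{sec4}. The limit is over all $n$, including the values that are excluded in \cite{KT} because of a small theta function.

\begin{corollary}
For $t\in(t_*,t_{**})$, the normalized moment matrix of size $n$ has $\big(\frac12\mu_1(\Sigma_1^w)+o(1)\big)n$ negative eigenvalues. For $t=t_{**}$ it has $(\frac12+o(1))n$.
\end{corollary}
\begin{proof}
The nullity is bounded by Lemma \ref{lem:order} below. Take $f=1$ and use \eqref{KTarea}.
\end{proof}

\subsection{Remark on the method and related work}

The proof has three parts. A dimension count produces the curve. A quadrature formula on the curve shows that the signatures are described by a measure. An identity between signatures in two representations of the Weyl algebra identifies that measure.

Several ingredients have well-known ancestors. Finite windows of recurrence relations are used for the two-matrix model in \cite{BEH}, and the passage from commuting operators to curves goes back to Krichever, see \cite{SW}. The step from a differential equation to an algebraic Cauchy transform follows \cite{BR}. Compare also \cite{MFS} for the external source model. The Hermitian pencil of section \ref{sec6} is a quantized form of Liv\v sic's pencil for commuting operators \cite{LKMV}. The function $\chi_t$ plays the role of the principal function of Carey and Pincus \cite{CP}, which belongs to the positive definite theory. Its expression as a half signature resembles the spectral localizer \cite{LS}. We do not know of an earlier Weyl law of this kind for indefinite forms.

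\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Degrees and orders}

Let $Z$ be multiplication by $z$, and put
\[
D=\hbar\tfrac d{dz},\qquad W=D+V'(Z),\qquad T=Z-\overline V{}'(W).
\]
Then $[W,Z]=\hbar$. By \eqref{structure}, the adjoints are $Z^\dagger=W$ and $D^\dagger=T$. Also $\ip uv_f=\ip{\hat fu}v$ with $\hat f=\sum f_{ab}W^bZ^a$. We write $\cQ_n=\cP_n^\perp$ and $c=2d^2$.

\begin{lemma}\label{lem:order}
For an admissible form, $\dim(\cP_b\cap\cQ_a)=b-a$ whenever $b\ge a+c$. If $f\neq0$ has degree $r$, then the nullity of $\ip\cdot\cdot_f$ on $\cP_n$ is at most $(d+1)r+c$.
\end{lemma}
\begin{proof}
The radical of the form is invariant under $Z$ and $D$, so it is $\{0\}$. Hence $\ord u=\min\{l\mid\ip u{z^l}\ne0\}$ is finite for $u\neq0$, and every $l\geq0$ occurs as an order. By \eqref{structure}, $Z^aW^bu$ has degree $\deg u+a+db$. Its order is at least $\ord u-da-b$, with equality if this number is non-negative.

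Let $q_i$ be a monic polynomial of degree $i$ whose order $\pi(i)$ is maximal. The $\pi(i)$ are distinct by maximality. So the order of a linear combination of the $q_i$ is the least $\pi(i)$ that occurs in it, and $\pi$ is a bijection of $\{0,1,\dots\}$.

Suppose that $i'=i+r$ and $\pi(i')=\pi(i)-s$ with $r,s>0$. Write $r=a+db$ with $0\le a<d$. Then $Z^aW^bq_i$ has degree $i'$, so $s\le da+b\le d^2+r/d$. Next write $s=da+b$ with $0\le b<d$. Then $Z^aW^bq_i$ has order $\pi(i')$, so its expansion contains $q_{i'}$, and $r\le a+db\le d^2+s/d$. Thus $r,s\le c$ for every inversion of $\pi$, and therefore $|\pi(i)-i|\le c$. The space $\cP_b\cap\cQ_a$ is spanned by the $q_i$ with $i<b$ and $\pi(i)\ge a$, which gives the first claim.

A null vector $u$ satisfies $\hat fu\in\cP_{n+dr}\cap\cQ_n$, and $\hat f$ is a non-zero differential operator of order $\le r$. This gives the second claim.
\end{proof}

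We next reduce to the case where all Gram determinants $\det(\ip{z^a}{z^b})_{a,b<k}$ are non-zero. Each of them is a real analytic function of $V$, $\hbar$ and the $d\times d$ moment matrix, on a connected parameter space. None vanishes identically. To see this, take $V=z^{d+1}$ and the first moments of the weight $e^{-(|z|^2-2\Re V)/\hbar}$ on $|z|\le\frac14$. This weight satisfies \eqref{structure} up to exponentially small terms as $\hbar\to0$, while its Gram determinants are bounded below by powers of $\hbar$.

So we can make all the determinants non-zero by an arbitrarily small change of the parameters. By Lemma \ref{lem:order} and compactness, a small enough change alters $S_n(f)$ by at most twice the nullity bound, for all $n\le\hbar_j^{-2}$ and $\deg f\le\hbar_j^{-1}$. The spaces $\cP_{n+c}\cap\cQ_n$ have constant dimension, so they move continuously. Hence $P_j$ can be replaced by an element of the new $\cP_{n_j+c}\cap\cQ_{n_j}$ without changing the vague limits of the zeros. The potential now depends on $j$, but it has fixed degree and converges to $V$. We suppress this dependence.

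From now on the monic orthogonal polynomials $p_k$ exist and have non-zero norms. Degrees and adjoints show that the following operators map $p_k$ into the span of the $p_{k+i}$ with $i$ in the stated range:
\begin{equation}\label{bands}
\begin{array}{c|c|c|c|c}
Z&W&D&T&TW-k\hbar\\ \hline
[-d,1]&[-1,d]&[-d^2,-1]&[1,d^2]&[1,d^2+d]
\end{array}
\end{equation}
For the last entry, note that $TW=(ZD)^\dagger$ and that $ZDp_k-k\hbar p_k$ has degree $<k$. We also use the self-adjoint operators
\[
X=\tfrac12(Z+W),\qquad Y=\tfrac1{2i}(Z-W),\qquad [Y,X]=\tfrac{i\hbar}2 .
\]
The band of $X$ is $[-d,d]$, and its two extreme diagonals have no zero entries.

\subsection{The spectral curve}\label{sec:curve}

The recurrence coefficients need not be bounded, so we must rescale repeatedly. An ultrafilter keeps track of this. Fix integers $k_j$ with $k_j\hbar_j\to t>0$, and a free ultrafilter $\cU$ on the indices $j$. Let $\K$ be the field of complex sequences modulo equality for $\cU$-most $j$. Let $\cO\subset\K$ be the ring of bounded sequences, and let $a^\circ\in\C$ be the $\cU$-limit of $a\in\cO$. Any non-zero vector in $\K^M$ can be \emph{normalized}, by dividing it by its largest entry. It then lies in $\cO^M$ and has a non-zero limit.

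Put $e_i=(p_{k_j+i})_j$ for $i\in\mathbb Z$, and
\[
N=\bigoplus_{i\in\mathbb Z}\K e_i,\qquad N[a,b)=\bigoplus_{a\le i<b}\K e_i .
\]
The ring $\cA$ of polynomials in $Z,W$ with coefficients in $\cO$ acts on $N$. Since $\hbar^\circ=0$, the symbol $q\mapsto q^\circ(z,w)$ is a ring homomorphism from $\cA$ onto $\C[z,w]$. We denote the symbols of $X,Y,D,T$ by $x,y,\eta,\tau$.

\begin{proposition}\label{prop:curve}
Let $p\in N$, $p\neq0$, and let $\mu$ be the vague $\cU$-limit of its normalized zero counting measures. Then $\mu(\C)=1$, and there is an irreducible $E$ of degree $2d$ that satisfies \eqref{xi} and has exactly the two branches \eqref{branches} at infinity. Moreover $E$ divides $q^\circ$ whenever $q\in\cA$ and $qp=0$.
\end{proposition}
\begin{proof}
The set $J=\{q^\circ\mid q\in\cA,\ qp=0\}$ is an ideal. Let $R$ be $\C[z,w]/J$ or any quotient of it, and let $R[a,b)$ be the image in $R$ of $\{q^\circ\mid qp\in N[a,b)\}$. Then
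\begin{equation}\label{dim}
\dim R[a,b)\le b-a,
\end{equation}
because any $b-a+1$ vectors in $N[a,b)$ satisfy a linear relation, which we can normalize. Let $p\in N[a_0,b_0)$. By \eqref{bands}, the polynomials of degree $\le r$ lie in $R[a_0-dr,b_0+dr)$. So $J\ne0$, and the curves in its zero set have total degree at most $2d$.

\emph{The first branch.} Let $s_m=\sum(z-\zeta)^{-m}$, summed over the zeros $\zeta$ of $p$. Then $\hbar s_1\to\xi-V'$ in $L^1_{\rm loc}$. For $m\ge2$ we have $|s_m|^{3/(2m)}\le\sum|z-\zeta|^{-3/2}$, so $\hbar^ms_m\to0$ locally in measure. The quotient $D^lp/p$ is $(\hbar s_1)^l$ plus products that contain a factor $\hbar^ms_m$ with $m\geq2$. Hence $qp/p\to q^\circ(z,\xi(z))$ locally in measure for each $q\in\cA$. Thus $J$ vanishes at $(z,\xi(z))$ for almost every $z$. Furthermore,
\begin{equation}\label{dilate}
r\big(\xi(rz)-V'(rz)\big)\to t\mu(\C)/z\quad\text{in }L^1_{\rm loc}\text{ as }r\to\infty .
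\end{equation}
So the zero set of $J$ contains points with $z\to\infty$ and $w-V'(z)\to0$. It therefore contains an irreducible curve $\cC$ whose compact Riemann surface $\cR$ has a point $\infty_1$ with $z=\infty$ and $\eta=0$. From now on $R=\C[\cC]$.

\emph{The second branch.} We claim that $\tau$ and $\tau w-t$ have a common zero on $\cR$. If they do not, then the image of $\cC$ under this pair of functions lies in an algebraic curve that misses the origin. So in $R$ the constant $1$ is a polynomial in $\tau$ and $\tau w-t$ without constant term. By \eqref{bands}, multiplication by either function maps $\bigcup_bR[a,b)$ into $\bigcup_bR[a+1,b)$. It follows that $R=\bigcup_bR[b_0,b)$.

Consider the functions $\tau^iz^l$ with $i\ge0$ and $0\le l<d^2$. They have distinct pole orders at $\infty_1$, and
\[
\tau^iz^l\in R[a_0+i-dl,\ b_0+d^2i+l).
\]
For all but finitely many of them the lower index is at least $b_0$. The remaining ones lie in $R[b_0,b)$ once $b$ is large. Hence $\dim R[b_0,b)\ge b-b_0+1$ for large $b$, which contradicts \eqref{dim}.

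At the common zero $\infty_2$ we have $w=\infty$ and $z=\overline V{}'(w)+t/w+o(1/w)$. A generic linear function has poles of order at least $d$ at both $\infty_1$ and $\infty_2$, while $\deg\cC\le2d$. So $\deg\cC=2d$, there are no other points at infinity, and $1/z$ and $1/w$ are local coordinates at $\infty_1$ and $\infty_2$ respectively. The residue theorem for $w\,dz$ now gives the coefficient $t$ at $\infty_1$.

The zero set of $J$ is thus $\cC$ together with finitely many points, and \eqref{xi} follows. For large $z$, every root $w$ of $E(z,w)$ is either $V'(z)+t/z+O(z^{-2})$ or $O(|z|^{1/d})$. Comparing with \eqref{dilate} we find $\mu(\C)=1$.
\end{proof}

By \eqref{branches}, the part of $E$ of top degree is a multiple of $z^dw^d=(x^2+y^2)^d$. So $\CR$ is compact, and $1,y,\dots,y^{2d-1}$ is a basis of the function field $\C(\cR)$ over $\C(x)$.

\subsection{A lattice}\label{sec:lattice}

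As a $\K[X]$-module, $N$ is torsion free and generated by $e_{-d},\dots,e_{d-1}$. The operator $Y$ extends to $N_X=\K(X)\otimes N$ by the rule $Yg(X)=g(X)Y+\frac{i\hbar}2g'(X)$. Let
\[
\cO_X=\{g_1/g_2\mid g_1,g_2\in\cO[X],\ g_2^\circ\ne0\}.
\]
This ring is stable under differentiation, and it reduces to $\C(x)$.

A normalized relation $\sum_{l\le m}g_l(X)Y^lp=0$ has a non-zero symbol that is divisible by $E$. So $m\ge2d$, and if $m=2d$ then $g_{2d}^\circ\ne0$. Therefore the entries of the column vector
\[
\mathbf v=(p,Yp,\dots,Y^{2d-1}p)^T
\]
form a basis of $N_X$, and
\begin{equation}\label{companion}
Y\mathbf v=M(X)\mathbf v,\qquad \det(y-M^\circ(x))=\text{const}\cdot E,
\end{equation}
where the companion matrix $M$ has entries in $\cO_X$. The lattice $\Lambda=\bigoplus_{l<2d}\cO_XY^lp$ is thus stable under $\cA$. The reduction
\[
u=\sum g_lY^lp\ \mapsto\ u^\circ=\sum g_l^\circ(x)y^l
\]
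maps $\Lambda$ to $\C(\cR)$ and satisfies $(qu)^\circ=q^\circ u^\circ$.

\begin{lemma}\label{lem:basis}
Every finite-dimensional $\K$-subspace $U\subset N$ has a basis in $\Lambda$ whose reductions are linearly independent. Any such basis is an $\cO$-basis of $U\cap\Lambda$. The curve $\cC$ does not depend on $p$.
\end{lemma}
\begin{proof}
After multiplication by a normalized common denominator, the coordinates of the elements of $U$ are polynomials of bounded degree. Their coefficients identify $U$ with a subspace of some $\K^m$, and $U\cap\Lambda$ with $U\cap\cO^m$. Gaussian elimination with largest pivots gives the basis. If an element of $U\cap\Lambda$ had an unbounded coefficient in such a basis, normalizing would give a relation between the reductions.

Any other $\tilde p\ne0$ can be scaled so that $\tilde p\in\Lambda$ and $\tilde p^\circ\neq0$. Then $q\tilde p=0$ forces $q^\circ=0$ on $\cC$, so $\tilde p$ leads to the same curve.
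\end{proof}

\subsection{Two propositions}

The first proposition says that the signatures are described by measures. We write $\|\nu\|$ for the total variation.

\begin{proposition}\label{prop:measure}
The polynomial $E$ can be scaled so that $E(z,\bar z)$ is real. Moreover, let $m_j\hbar_j\to s$ and $n_j\hbar_j\to t$ with $0\le s<t$, and put $I_j(f)=\hbar_j(S_{n_j}(f)-S_{m_j}(f))$.
\begin{enumerate}
\item[\rm(a)] If $f\ne0$ is a real polynomial and $\kappa_j\to0$ are real numbers, then $I_j(f-\kappa_j)-I_j(f)\to0$.
\item[\rm(b)] For every countable family $\mathcal G$ of non-zero real polynomials there is a tight sequence of signed measures $\nu_j$ on $\C$ such that $\limsup\|\nu_j\|\le t-s$ and $I_j(f)-\int\sgn f\,d\nu_j\to0$ for all $f\in\mathcal G$.
\end{enumerate}
\end{proposition}

The second proposition evaluates the signatures for disks.

\begin{proposition}\label{prop:disk}
In the setting of section \ref{sec:curve} there is a bounded function $\chi:\C\to\mathbb Z$ such that, for all $z_0\in\C$ and all integers $m_j$ with $m_j\hbar_j\to r^2>0$,
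\[
\lim_{\cU}\hbar_j\Big(S_{k_j}(1)+S_{k_j}\big(m_j\hbar_j-|z-z_0|^2\big)\Big)=\frac2\pi\iint_{|z-z_0|<r}\chi\,dA .
\]
Outside finitely many vertical lines, $\chi$ is locally constant off $\CR$ and jumps by $\pm1$ across the non-singular arcs of $\CR$.
\end{proposition}

They are proved in sections \ref{sec5} and \ref{sec6}.

\subsection{Proof of Theorem \ref{thm1}}

For an open disk $B=\{|z-z_0|<r\}$ put $f_B=r^2-|z-z_0|^2$. The numbers $S_n(f)$ change by at most $1$ when $n$ increases by $1$. So we can choose a subsequence along which $\hbar_j(S_{n_j}(1)+S_{n_j}(f_B))$ converges for all rational disks $B$ and all $t$. The limit depends only on $t=\lim n_j\hbar_j$ and on $B$. By Propositions \ref{prop:disk} and \ref{prop:measure}(a), it equals $\frac2\pi\iint_B\chi_t\,dA$ for a bounded integer-valued function $\chi_t$. This determines $\chi_t$ almost everywhere, independently of $k_j$ and $\cU$.

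\emph{Parts (a) and (b).} Fix a non-constant $f$. Apply Proposition \ref{prop:measure}(b) to the family that consists of $1$, the rational $f_B$, and $f-1/l$ for $l\ge1$. Along a further subsequence, $\nu_j\to\nu$ and $|\nu_j|\to\nu^*$ weakly. For $g$ in the family,
\begin{equation}\label{portmanteau}
\limsup_j\Big|I_j(g)-\int\sgn g\,d\nu\Big|\le2\nu^*(\{g=0\}).
\end{equation}
In particular, $\nu(B)$ differs from $\frac1\pi\iint_B(\chi_t-\chi_s)\,dA$ by at most $2\nu^*(\partial B)$. Let rational radii increase to a given radius. The circles are disjoint, so their $\nu^*$-masses tend to $0$. Thus the two measures agree on all disks with rational center, and $d\nu=\frac1\pi(\chi_t-\chi_s)\,dA$. Since $\|\nu\|\le t-s$, this proves (b).

Take $s=0$ and $m_j=0$. The case $g=1$ of \eqref{portmanteau} gives \eqref{weyl} for constants. By Proposition \ref{prop:measure}(a), $\limsup_j|I_j(f-1/l)-I_j(f)|\to0$ as $l\to\infty$. Also $\nu^*(\{f=1/l\})\to0$. So \eqref{portmanteau} gives \eqref{weyl} for $f$. The limit does not depend on the further subsequence, and (a) follows.

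\emph{Parts (c) and (d).} Take $k_j=n_j$, and choose $\cU$ so that the zero counting measures tend to $\mu$. Then (c) follows from Propositions \ref{prop:curve} and \ref{prop:measure}. By Lemma \ref{lem:basis}, the curve is the one in Proposition \ref{prop:disk}. The rotation $z\mapsto iz$ preserves our hypotheses, so that proposition also holds with horizontal lines in place of vertical ones. Hence neither family of lines carries additional jumps. Finally, $\chi_t$ is integrable by (b), so it vanishes on the unbounded component. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Put $\beta(s)=\frac16\mu_1(\Sigma_1^w)$ at time $s$. We use \cite[Theorem 2.4 and Proposition 4.7]{KT} in the following form. There is a continuous function $\beta^*:(t_*,t_{**})\to\mathbb R/\mathbb Z$ such that, if $k$ is large and $\dist(k\beta(s)-\beta^*(s),\mathbb Z)\ge\varepsilon$, then the orthogonal polynomial of degree $k$ for $\hbar=s/k$ exists and equals
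\begin{equation}\label{KTasymp}
\big(M_k(z)+O(1/k)\big)\exp\Big(k\int\log(z-\zeta)\,d\mu_1(\zeta)\Big).
\end{equation}
Here the $M_k$ are analytic and uniformly bounded near infinity, with $M_k(\infty)=1$. The estimate is locally uniform in $s$, and in $z$ off the support of $\mu_1$.

Let $\hbar_j\to0$ be a sequence for which the conclusions of Theorem \ref{thm1} hold. Call $s\in(t_*,t_{**})$ \emph{good} if there are $k_j$ such that $s_j=k_j\hbar_j\to s$ and $k_j\beta(s_j)-\beta^*(s_j)$ stays away from $\mathbb Z$. For a good $s$, \eqref{KTasymp} shows that $\xi$ solves \eqref{KTcurve} on an open set. Since $E$ is irreducible of degree $4$, the curve $\cC$ is \eqref{KTcurve}. Then $\chi_s=\pm1_{\Omega(s)}$ by Theorem \ref{thm1}(d).

We show that the good times are dense. By \eqref{KTarea},
\[
\Phi(s):=s\beta(s)=\tfrac16\big(s-\tfrac1\pi\area\Omega(s)\big).
\]
This function is real analytic by the implicit function theorem. Indeed, $A(s)$ is a simple zero of the period that defines it, and the polar radius of $\partial\Omega(s)$ is a simple root, see \cite[Lemmas 3.3 and 3.8]{KT}. We have $k\beta(k\hbar)=\Phi(k\hbar)/\hbar$, which increases by $\Phi'(s)+o(1)$ when $k\approx s/\hbar$ increases by $1$. So $s$ is good if $\Phi'(s)\notin\mathbb Z$. Such $s$ are dense unless $\Phi'$ is a constant integer $l$.

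Suppose that this is the case. Since $\Phi>0$ and $\Phi(t_*+)=0$, we have $\Phi(s)=l(s-t_*)$ with $l\ge1$. Then $k\beta(k\hbar)\equiv-lt_*/\hbar$ modulo $\mathbb Z$. Fix $s_0$, and choose another sequence $\hbar_j\to0$ with $-lt_*/\hbar_j\equiv\beta^*(s_0)+\frac12$. For this sequence all $s$ near $s_0$ are good. Theorem \ref{thm1}(b) then gives $|\frac d{ds}\area\Omega(s)|\le\pi$ at $s_0$. But this derivative equals $\pi(1-6l)$, which is a contradiction.

Both $\chi_s$ and $1_{\Omega(s)}$ are continuous in $L^1$, and the latter is never zero. So $\chi_s=\pm1_{\Omega(s)}$ for all $s\in(t_*,t_{**})$, and $\chi_{t_{**}}=0$. This applies to a subsequence of any subsequence of $\hbar=t/n$, and the normalization removes the sign. \qed

\section{Proof of Proposition \ref{prop:measure}}\label{sec5}

\subsection{The limit of the Hermitian form}

We work in the setting of sections \ref{sec:curve} and \ref{sec:lattice}, with $p=e_0$. Let $N^\circ[a,b)\subset\C(\cR)$ be the reduction of $\Lambda\cap N[a,b)$. It has dimension $b-a$ by Lemma \ref{lem:basis}. The union $N^\circ$ of these spaces contains $R=\C[\cC]$. Let $\delta_1,\delta_2$ be the pole orders at $\infty_1,\infty_2$. By \eqref{branches}, the functions $z,w,\eta,\tau$ have
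\begin{equation}\label{poles}
\delta_1=1,\ d,\ -1,\ d^2\qquad\text{and}\qquad\delta_2=d,\ 1,\ d^2,\ -1
\end{equation}
respectively. Both \eqref{poles} and the first four entries of \eqref{bands} are symmetric under the exchange of $z$ with $w$, $\eta$ with $\tau$, $\delta_1$ with $\delta_2$, and $i$ with $-i$. So each statement below about $\delta_1$ and the upper index has a mirror image about $\delta_2$ and the lower index.

\begin{lemma}\label{lem:poles}
There is an integer $\alpha$ such that $\delta_1\le b+\alpha$ on $N^\circ[a,b)$ for all $a<b$. For each $b$, equality is attained if $a$ is sufficiently negative. For all large $b$ it is attained with $a=1$.
\end{lemma}
\begin{proof}
Let $u\in N^\circ[a,b)$ with $\delta_1(u)=b+m$ and $m>0$. For large $r$, consider the space $N^\circ[-dr,dr+1)$ of dimension $2dr+1$. It contains the polynomials of degree $\le r$. These have $\delta_1\le dr$ and span at least $2dr-C$ dimensions, where $C$ depends only on $d$. Since $d\geq2$, it also contains $z^iw^lu$ whenever $0\le i<d$ and $dr-m<b+i+dl\le dr$. These $m$ functions have distinct pole orders larger than $dr$. So $m\le C+1$.

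Let $\alpha$ be the maximum of $\delta_1(u)-b$, attained at $u_0$. Multiplying $u_0$ by powers of $z$ or $\eta$ gives equality for every $b$. Multiplying it by $\tau^iz^l$ with $0\le l<d^2$ and $i$ large gives the last claim.
\end{proof}

Put $q^*(z,w)=\overline{q(\bar w,\bar z)}$, so that $(q^\dagger)^\circ=(q^\circ)^*$.

\begin{lemma}\label{lem:residue}
The curve $\cC$ is invariant under $\iota(z,w)=(\bar w,\bar z)$. There are a positive $\lambda\in\K$ and a meromorphic differential $\omega\ne0$ on $\cR$, with $\omega^*=-\omega$, such that
\begin{equation}\label{residue}
\big(\lambda\ip{qe_0}{e_0}\big)^\circ=\Res_{\infty_1}q^\circ\omega\qquad\text{for all }q\in\cA .
\end{equation}
Here $*$ denotes pull-back by $\iota$ followed by complex conjugation.
\end{lemma}
\begin{proof}
For large $b$, choose $u\in\Lambda\cap N[1,b)$ with $\delta_1(u^\circ)=b+\alpha$. By Lemmas \ref{lem:basis} and \ref{lem:poles}, for every $a\le1$,
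\[
\Lambda\cap N[a,b)=\Lambda\cap N[a,b-1)+\cO u,\qquad \ip u{e_0}=0 .
\]
Together with the mirror statement, this shows that $\ip\cdot{e_0}$ takes the same values on $\Lambda\cap N$ as on one fixed $\Lambda\cap N[a,b)$. These values form a finitely generated non-zero $\cO$-module, which is $\lambda^{-1}\cO$ for some $\lambda>0$. So $\ell(u^\circ)=(\lambda\ip u{e_0})^\circ$ defines a non-zero linear functional on $N^\circ$. It vanishes on all $N^\circ[a,0)$ and $N^\circ[1,b)$.

Suppose that $u\in N^\circ[a,b)$ with $b>0$ and $\delta_1(u)\le\alpha$. We may take $a$ very negative. Then $N^\circ[a,b)$ is spanned by $N^\circ[a,b-1)$ and one function with $\delta_1=b+\alpha$, so $u\in N^\circ[a,b-1)$. Repeating this we arrive at $b=0$, and $\ell(u)=0$.

Thus $\ell(u)$ depends only on a truncation of the Laurent series of $u$ at $\infty_1$. Hence $\ell(u)=\Res_{\infty_1}u\omega_1$ for a formal Laurent differential $\omega_1\ne0$. By the mirror argument, $\ell(u)=-\Res_{\infty_2}u\omega_2$.

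Let $\widetilde R$ be the ring of meromorphic functions on $\cR$ with poles only at $\infty_1,\infty_2$, and choose $g\neq0$ with $g\widetilde R\subset R$. The pair $(g\omega_1,g\omega_2)$ has total residue zero against every element of $\widetilde R$. By Serre duality, in the form of the strong residue theorem \cite[section 9.2]{FB}, such a pair consists of the expansions of one meromorphic differential. So $\omega_1,\omega_2$ are the expansions of a differential $\omega$, and \eqref{residue} holds.

Since the form is Hermitian, $\ell(q^*)=\overline{\ell(q)}$ for $q\in\C[z,w]$. The ring $R$ contains functions of every order at $\infty_1$, so the largest ideal of $\C[z,w]$ on which $\ell$ vanishes is $(E)$. This ideal is therefore invariant under $*$, and we can scale $E$ so that $E^*=E$. Finally, for $u\in R$,
\[
\Res_{\infty_2}u^*\omega^*=\overline{\ell(u)}=\ell(u^*)=-\Res_{\infty_2}u^*\omega ,
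\]
so $\omega^*=-\omega$.
\end{proof}

This proves the first assertion of Proposition \ref{prop:measure}.

\subsection{A quadrature formula}

In the next lemma the $O(1)$ terms may depend on $\cC$, $\omega$ and $f^\circ$, but not on $K$.

\begin{lemma}\label{lem:quad}
For each large $K$ there is a signed measure $\rho$ on $\CR$, with $\|\rho\|\le K+O(1)$, that has the following property. Let $f$ be a real polynomial with coefficients in $\cO$, such that $f^\circ(z,w)$ does not vanish identically on $\cC$. Then for $\cU$-most $j$,
\[
\sig\big(\ip\cdot\cdot_f\text{ on }N[0,K)\big)=\int\sgn f^\circ\,d\rho+O(1).
\]
\end{lemma}
\begin{proof}
Consider the operators $T^iZ^l$ with $i\ge d^3$, $0\le l<d^2$ and $d^2i+l<K$. There are $K-d^5$ of them, and they map $e_0$ into $N[0,K)$. Their symbols are linearly independent, and they span a space $U\subset R$ on which $\delta_1<K$ and $\delta_2\le0$. For two such operators $q,\tilde q$ with symbols $u,v$, \eqref{residue} gives
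\[
\big(\lambda\ip{qe_0}{\tilde qe_0}_f\big)^\circ=\Res_{\infty_1}f^\circ uv^*\omega .
\]
On a subspace $U'\subset U$ of codimension $O(1)$, the differential $f^\circ uv^*\omega$ has poles only at $\infty_1$ and $\infty_2$, of order at most $K$.

Let $g$ be the genus of $\cR$, and put $m=\lceil K/2\rceil+g$. By the Riemann--Roch theorem there is a function $h\ne0$ with divisor $\ge-m\infty_1+(m-g)\infty_2$. Then $\varphi=h/h^*$ satisfies $\varphi\varphi^*=1$ and has degree at most $K+2g+1$. It has a pole at $\infty_1$ and a zero at $\infty_2$, both of order at least $K$.

Choose $\zeta$ with $|\zeta|=1$ so that the fiber $F=\varphi^{-1}(\zeta)$ consists of simple points, none of which is a zero or pole of $\omega$. The set $F$ is invariant under $\iota$. For $u,v\in U'$, the differential $f^\circ uv^*\omega\,\varphi/(\varphi-\zeta)$ has the same residue at $\infty_1$ as $f^\circ uv^*\omega$, and its other poles are in $F$. So
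\begin{equation}\label{quad}
\Res_{\infty_1}f^\circ uv^*\omega=\sum_{P\in F}\psi(P)f^\circ(P)\,u(P)\overline{v(\iota P)},
\qquad\psi=-\frac{\omega}{d\varphi/\varphi}.
\end{equation}
Here $\psi^*=\psi$. The right-hand side is a Hermitian form on $\C^F$ with nullity $O(1)$. A pair $P\ne\iota P$ contributes nothing to its signature, which is therefore $\int\sgn f^\circ\,d\rho$, where
\[
\rho=\sum_{P\in F,\ \iota P=P}\sgn\psi(P)\,\delta_{z(P)} .
\]
A non-zero $u\in U'$ has fewer than $K\le|F|$ zeros. So evaluation embeds $U'$ in $\C^F$, with codimension $O(1)$. Hence the form on $U'$ has the same numbers of positive and negative squares as \eqref{quad}, up to $O(1)$, and these add up to $K-O(1)$. Definite subspaces of the limit form remain definite for $\cU$-most $j$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:measure}}

We first show that for each $\delta>0$ the real loci of all limit curves at times in $[\delta,t+1]$ lie in one disk $|z|\le r(\delta)$. The pairs $(t',\mu)$ that arise from the polynomials $p_k$ as $j\to\infty$ form a compact set. Suppose that $(t_l,\mu_l)\to(t',\mu)$, and scale the polynomials $E_l$ to have coefficient norm $1$. Any limit point of the $E_l$ has degree $\le2d$ and vanishes almost everywhere on the graph of $\xi$, so it is a non-zero multiple of $E$. Thus the scaled polynomials form a compact set. Each of them has a non-zero multiple of $z^dw^d$ as its top part, which gives the bound. We take $r(\delta)$ non-increasing.

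Let $\mathcal G_0$ be a finite family of non-zero real polynomials, and let $\varepsilon>0$. A limit curve determines its time by \eqref{branches}. So there are only finitely many times at which a member of $\mathcal G_0$ vanishes on a limit curve. Let $H\subset(0,t]$ be a finite union of closed intervals that avoids these times and covers $[s,t]$ up to a set of length $\varepsilon$.

We claim that there is a $K_0$ with the following property. Whenever $j\ge K_0$, $k\hbar_j\in H$ and $|\kappa|\le1/K_0$, there are an integer $K\in[1/\varepsilon,K_0]$ and a signed measure $\rho$ such that:
\begin{itemize}
\item $\rho$ is supported in $|z|\le r(k\hbar_j/2)$, and $\|\rho\|\le(1+\varepsilon)K$;
\item for each $f\in\mathcal G_0$, the signatures of $\ip\cdot\cdot_f$ and $\ip\cdot\cdot_{f-\kappa}$ on the span of $p_k,\dots,p_{k+K-1}$ are both within $\varepsilon K$ of $\int\sgn f\,d\rho$.
\end{itemize}
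Otherwise there is a sequence of counterexamples with $K_0\to\infty$, $j\to\infty$, $\kappa\to0$ and $k\hbar_j\to t'\in H$. Apply Lemma \ref{lem:quad} to this sequence, with one sufficiently large $K$. Since $(f-\kappa)^\circ=f$, most of its terms are not counterexamples. This proves the claim.

Now run through the indices from $m_j$ to $n_j$. If the current index has $k\hbar_j\in H$, cut off a block of length $K$ as in the claim. Otherwise skip that index. At most $(\varepsilon+o(1))/\hbar_j$ indices are skipped or left over, and there are at most $(\varepsilon t+o(1))/\hbar_j$ blocks.

The matrix of $\ip\cdot\cdot_f$ in the basis $(p_k)$ is banded. It becomes block diagonal once we delete the skipped indices and a bounded number of indices at each cut. Each deletion changes a signature by at most $1$. Let $\nu_j$ be $\hbar_j$ times the sum of the measures $\rho$. Then $I_j(f)$ and $I_j(f-\kappa)$ are both within $C\varepsilon+o(1)$ of $\int\sgn f\,d\nu_j$, where $C$ depends only on $d$, $f$ and $t$. This proves (a).

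Moreover $\|\nu_j\|\le(1+\varepsilon)(t-s)+o(1)$. The variation of $\nu_j$ outside $|z|\le r(\delta)$ is at most $2(1+\varepsilon)\delta+o(1)$, for every $\delta>0$. We obtain (b) by letting $\varepsilon\to0$ and $\mathcal G_0\uparrow\mathcal G$ sufficiently slowly as $j\to\infty$. \qed

\section{Proof of Proposition \ref{prop:disk}}\label{sec6}

\subsection{A reciprocity law for signatures}

In this subsection $\hbar$ and the form are fixed. Let $\cF=\C[s]$ be the Fock space, with operators $\an=\hbar\,d/ds$ and $\an^*=s$ and orthonormal basis $\epsilon_l=s^l/\sqrt{l!\,\hbar^l}$. Let $\cF_m$ be the span of $\epsilon_0,\dots,\epsilon_{m-1}$. For $z_0\in\C$ we represent the relation $[W,Z]=\hbar$ on $\cF$ by
\[
\varrho(Z)=z_0+\an^*,\qquad\varrho(W)=\bar z_0+\an .
\]
For a self-adjoint $2d\times2d$ matrix $\mathbf H$ of polynomials in $Z,W$, let $\sig_m\mathbf H$ be the signature of $\varrho(\mathbf H)$ compressed to $\C^{2d}\otimes\cF_m$.

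\begin{lemma}\label{lem:recip}
Let $n\geq d$ and $\mathbf e=(p_{n-d},\dots,p_{n+d-1})^T$. There are Hermitian $2d\times2d$ matrices $H_0,H_1,H_2$, with $H_2$ invertible, such that $\mathbf H=H_0+H_1X+H_2Y$ satisfies $\mathbf H\mathbf e=0$ and
\begin{equation}\label{recip}
S_n(1)+S_n\big(m\hbar-|z-z_0|^2\big)=\sig_m\mathbf H+O(1)
\end{equation}
for all $z_0\in\C$ and $m\ge1$. The error is bounded in terms of $d$ alone.
\end{lemma}
\begin{proof}
On $\C[z]\otimes\cF=\C[z,s]$, with the product form, the operators
\[
L=Z-z_0-\an,\qquad L^\dagger=W-\bar z_0-\an^*
\]
commute. Give $z$ weight $1$ and $s$ weight $d+1$. Then $L^i(L^\dagger)^l1=\pm z^is^l+{}$terms of lower weight. So $\C[z,s]$ is a free module of rank one over $\C[L,L^\dagger]$. In particular,
\begin{equation}\label{koszul}
Lu=L^\dagger v\quad\Longrightarrow\quad u=L^\dagger g,\ v=Lg\ \text{ for some }g .
\end{equation}
Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $\cP_n\otimes\cF$ and $\C[z]\otimes\cF_m$, and let $\Pi=\Pi_1\Pi_2$. For each of these projections put
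\[
\Delta(\Pi)=L\Pi L^\dagger-L^\dagger\Pi L .
\]

\emph{First step: $\sig\Delta(\Pi)=0$.} Let $U$ be the range of $\Pi$. The form $\ip uu-\ip vv$ on $U\oplus U$ is non-degenerate and has signature $0$. The form of $\Delta(\Pi)$ is its pull-back under $g\mapsto(\Pi L^\dagger g,\Pi Lg)$. Let $G$ be the image of this map. Then
\[
G^\perp=\{(u,v)\in U\oplus U\mid Lu=L^\dagger v\}.
\]
By \eqref{koszul} and $LL^\dagger=L^\dagger L$, the form vanishes on $G^\perp$. Since $\sig G+\sig G^\perp=0$, the claim follows.

\emph{Second step: splitting.} Use the basis $p_k\otimes\epsilon_l$. As $L$ and $L^\dagger$ are banded and commute, the row $(k,l)$ of $\Delta(\Pi)$ vanishes if $\Pi$ is constant near $(k,l)$. So only rows near the two sides $k=n$, $l\le m$ and $l=m$, $k\le n$ of the rectangle survive. Away from the corner $(n,m)$, they agree with the rows of $\Delta(\Pi_1)$ along the first side and with those of $\Delta(\Pi_2)$ along the second. Deleting $O(1)$ rows and columns near the corner, we obtain
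\begin{equation}\label{split}
\sig\big(\Delta(\Pi_1)\text{ on }\C[z]\otimes\cF_m\big)+\sig\big(\Delta(\Pi_2)\text{ on }\cP_n\otimes\cF\big)=O(1).
\end{equation}

\emph{Third step: the second term.} Put $r^2=m\hbar$ and $Z_0=Z-z_0$. Expanding gives
\[
\Delta(\Pi_2)=Z_0[\an^*,\Pi_2]+Z_0^\dagger[\Pi_2,\an]+\an\Pi_2\an^*-\an^*\Pi_2\an-\hbar\Pi_2 .
\]
This involves only $\epsilon_{m-1}$ and $\epsilon_m$. Its quadratic form at $u\otimes\epsilon_{m-1}+v\otimes\epsilon_m$ is
\[
-\ip{rv-Z_0u}{rv-Z_0u}-\big(r^2\ip uu-\ip{Z_0u}{Z_0u}\big).
\]
We may let $v$ range over $\cP_{n+1}$, at the cost of $O(1)$. So the second term of \eqref{split} is $-S_n(1)-S_n(r^2-|z-z_0|^2)+O(1)$.

\emph{Fourth step: the first term.} Write $z_0+\an=\hat x+i\hat y$ with self-adjoint $\hat x,\hat y$. Put $\sigma_X=2i[\Pi_1,X]$ and $\sigma_Y=2i[\Pi_1,Y]$. Expanding gives
\[
\Delta(\Pi_1)=\gamma+\sigma_Y\hat x-\sigma_X\hat y,\qquad
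\gamma=Z\Pi_1W-W\Pi_1Z+\hbar\Pi_1=Y\sigma_X-X\sigma_Y .
\]
The operators $\sigma_X$, $\sigma_Y$ and $\gamma=\gamma^\dagger=\sigma_XY-\sigma_YX$ on $\C[z]$ are self-adjoint. Their ranges lie in the span of the entries of $\mathbf e$. So there are Hermitian matrices $H_0,H_1,H_2$ such that $\gamma$, $\sigma_Y$, $-\sigma_X$ are equal to
\[
\sum_{i,l}(H_\nu)_{li}\,\mathbf e_i\ip\cdot{\mathbf e_l},\qquad\nu=0,1,2,
\]
respectively. The matrix $H_2$ is invertible, because the extreme diagonals of $X$ have no zero entries. The identity $\gamma+X\sigma_Y-Y\sigma_X=0$ says that $\mathbf H\mathbf e=0$.

The first term of \eqref{split} is the signature of $H_0^T+H_1^T\hat x+H_2^T\hat y$ on $\C^{2d}\otimes\cF_m$. Complex conjugation of all matrix entries preserves the signature. It turns $H_\nu^T$ into $H_\nu$, and $\hat x,\hat y$ into $\varrho(X),\varrho(Y)$. So this term is $\sig_m\mathbf H$, and \eqref{recip} follows.
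\end{proof}

\subsection{Proof of Proposition \ref{prop:disk}}

Apply Lemma \ref{lem:recip} with $n=k_j$ to obtain a pencil $\mathbf H$ over $\K$. It may be unbounded, so we replace it by a congruent matrix. Both $\mathbf e$ and $\mathbf v$ are bases of $N_X$, so $\mathbf e=G(X)\mathbf v$ with $G$ invertible over $\K(X)$. The operator $\mathbf HG-H_2G(Y-M)$ does not contain $Y$, and it annihilates $\mathbf v$ by \eqref{companion}. So it is zero, and
\[
G^\dagger\mathbf HG=\Sigma(X)\,(Y-M(X)),\qquad\Sigma=G^\dagger H_2G .
\]
Choose a positive $\lambda\in\K$ such that $\lambda\Sigma$ has entries in $\cO_X$ and a non-zero reduction $\Sigma^\circ$. Choose a real polynomial $\theta\in\cO[X]$, with $\theta^\circ\ne0$, such that $\theta G$ is a polynomial matrix. Then
\[
\mathbf H'=\lambda(\theta G)^\dagger\mathbf H(\theta G)
\]
is a self-adjoint matrix over $\cA$, with symbol
\begin{equation}\label{symbol}
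\mathbf h(x,y)=\theta^\circ(x)^2\,\Sigma^\circ(x)\,(y-M^\circ(x)).
\end{equation}
This symbol is Hermitian for real $x,y$, so $\Sigma^\circ M^\circ=(M^\circ)^\dagger\Sigma^\circ$. Hence the kernel of $\Sigma^\circ$ over $\C(x)$ is invariant under $M^\circ$. The characteristic polynomial of $M^\circ$ is irreducible and $\Sigma^\circ\neq0$, so this kernel is zero. Therefore $\det\mathbf h$ is $E$ times a non-zero rational function of $x$.

The operator $\varrho(\theta G)$ is injective, since it is a matrix polynomial in $\varrho(X)$ with non-zero determinant. It maps $\C^{2d}\otimes\cF_{m-C}$ into $\C^{2d}\otimes\cF_m$, where $C$ does not depend on $j$. The image has bounded codimension, so
\begin{equation}\label{congruent}
\sig_m\mathbf H=\sig_m\mathbf H'+O(1)\qquad\text{for $\cU$-most $j$.}
\end{equation}

It remains to apply Szeg\H o's argument. Let $m\hbar\to r^2$, and let $B$ be the disk $|z-z_0|<r$. Evaluation on the monomials $(\an^*)^a\an^b$ shows that
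\[
\hbar\Tr\big(\varrho(q)\text{ compressed to }\cF_m\big)\to\frac1\pi\iint_Bq^\circ(z,\bar z)\,dA,\qquad q\in\cA .
\]
The compressions of $\varrho(\mathbf H')$ are banded and uniformly bounded. So a power of the compression differs from the compression of the power by a matrix of bounded rank and bounded norm. By the method of moments, $\hbar$ times the eigenvalue counting measure converges to the distribution of the eigenvalues of $\mathbf h$ under $dA/\pi$ on $B$. This distribution has no atom at $0$, because $\det\mathbf h\not\equiv0$. Thus
\[
\lim_{\cU}\hbar\,\sig_m\mathbf H'=\frac1\pi\iint_B\sig\mathbf h\,dA .
\]
In view of \eqref{recip} and \eqref{congruent}, the limit formula of the proposition holds with
\[
\chi=\tfrac12\sig\mathbf h .
\]
This function does not depend on $B$. It is integer-valued where $\det\mathbf h\ne0$, since $\mathbf h$ has even size. Outside finitely many vertical lines, $\det\mathbf h$ vanishes only on $\CR$, and it has a simple zero on the non-singular arcs. Exactly one eigenvalue of $\mathbf h$ changes sign across such an arc, so $\chi$ jumps by $\pm1$. \qed

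\end{document}
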